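# On the Effective Form of Laurent's Theorem and the Orbit Problem for Commuting Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent's theorem describes the integer solutions of a system of exponential equations, but no algorithm is known that finds them. Existing effective results in several unknowns need equations of a special shape, few places, or bases that satisfy many multiplicative relations.

We give an algorithm that solves every coprime system of polynomial-exponential equations in two unknowns with positive real algebraic bases. For any number $s$ of commuting matrices, with arbitrary algebraic eigenvalues, we compute all visits of an orbit to a subspace whose dimension is logarithmic in the spectral dimension of the orbit. We obtain a similar result for algebraic targets of large codimension. These results are unconditional. In the other direction, dropping any one hypothesis from the first result would solve either the Skolem Problem or Hilbert's tenth problem in two unknowns.

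## 1 Introduction

Fix an embedding $\overline{\mathbb Q}\subseteq\mathbb C$. A *character* of $\mathbb Z^s$ is a map $\chi(\mathbf n)=\alpha_1^{n_1}\cdots\alpha_s^{n_s}$ with non-zero algebraic *bases* $\alpha_i$. It is *positive* if its bases are positive real numbers. An *exponential polynomial* is a finite sum $f(\mathbf n)=\sum_\chi q_\chi(\mathbf n)\chi(\mathbf n)$ with coefficients $q_\chi\in\overline{\mathbb Q}[X_1,\dots,X_s]$.

> **Exponential System Problem.** Given exponential polynomials $f_1,\dots,f_r$, determine the set $\mathcal Z(f_1,\dots,f_r)\subseteq\mathbb Z^s$ of their common zeros.

For large $s$ this is undecidable, since it contains Hilbert's tenth problem. For constant coefficients, the shape of the answer is given by the Mordell–Lang theorem for tori, due to Laurent [17].

**Theorem 1 (Laurent).** *If $f_1,\dots,f_r$ have constant coefficients, then $\mathcal Z(f_1,\dots,f_r)$ is a finite union of cosets of subgroups of $\mathbb Z^s$.*

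The proof rests on the Subspace Theorem, and making it effective is a long-standing open problem; see [12] for a recent discussion. Quantitative versions, which also allow polynomial coefficients, bound the number of solutions but not their size [1, 23]. The case $s=1$ is the Skolem Problem, which is open from order 5 onwards [19]. For two coprime sequences, common zeros can be computed under the $p$-adic Schanuel conjecture [4].

Effective results in several unknowns fall into three groups.

- *Special shapes.* Baker's method handles curves and varieties defined by binomials and trinomials [8]. It also handles linear equations in powers of two fixed numbers [16].
- *Few places.* Vojta [25], Levin [18], Bajpai [6], and Bajpai and Bennett [7] reach higher dimensions when few places are involved. For instance, five-term $S$-unit equations can be solved when $|S|\le3$.
- *Many relations.* Habegger's effective height bound [13] applies, away from the anomalous locus, when all the bases together generate a group of rank at most the codimension.

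The problem also has a dynamical form. Let $\mathbf A=(A_1,\dots,A_s)$ be commuting invertible matrices over $\overline{\mathbb Q}$, and write $\mathbf A^{\mathbf n}=A_1^{n_1}\cdots A_s^{n_s}$.

> **Commutative Orbit Problem.** Given $\mathbf A$, a vector $\mathbf x\neq\mathbf 0$ and a target $T$, determine the set of $\mathbf n\in\mathbb Z^s$ with $\mathbf A^{\mathbf n}\mathbf x\in T$.

Point targets were treated by Kannan and Lipton [15] for $s=1$, and the corresponding equations for several commuting matrices by Babai et al. [2]. For $s=1$, Chonev, Ouaknine and Worrell [10] decided subspace targets of dimension at most 3. Bacik and Varonka [5] then decided subspace targets of dimension at most $2\log_3d$, where $d$ is the inherent dimension of the orbit. Their idea is that a small target imposes many equations, and that some combination of these has very few dominant terms at a suitable place. This paper applies that idea to several unknowns.

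### Coprimality and spectral dimension

Suppose that the characters in $f_1,\dots,f_r$ are positive. They then generate a free abelian group, say with basis $\chi_1,\dots,\chi_N$. Hence $f_i(\mathbf n)=P_i(\mathbf n,\chi_1(\mathbf n),\dots,\chi_N(\mathbf n))$ for a unique $P_i$ in the factorial ring
$$\overline{\mathbb Q}[X_1,\dots,X_s,Y_1^{\pm1},\dots,Y_N^{\pm1}].$$
We call $f_1,\dots,f_r$ *coprime* if the $P_i$ have no common factor other than units. For example, $n_1-n_2$ and $2^{n_1}-2^{n_2}$ are coprime.

For an orbit, let $W$ be the span of the vectors $\mathbf A^{\mathbf n}\mathbf x$. We use two measures of its size.

- The *spectral dimension* is the minimum, over $\mathbf n\ne\mathbf 0$, of the number of eigenvalues of $\mathbf A^{\mathbf n}|_W$, counted modulo roots of unity.
- The *modulus rank* is the minimum, over $\mathbf n\neq\mathbf 0$, of the rank of the multiplicative group generated by the moduli of these eigenvalues.

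The minimum over $\mathbf n$ prevents a hard instance from hiding in a smaller subgroup of $\mathbb Z^s$. For one diagonalisable matrix, the spectral dimension is the inherent dimension of [5].

### Overview of the results

Our first result solves coprime systems in two unknowns. A *line* is a set $\{\mathbf a+m\mathbf b:m\in\mathbb Z\}$ with $\mathbf a,\mathbf b\in\mathbb Z^2$.

**Theorem 2.** *There is an algorithm which, given coprime exponential polynomials $f_1,\dots,f_r$ in two unknowns with positive bases, computes $\mathcal Z(f_1,\dots,f_r)$ as the union of a finite set and finitely many lines.*

This covers all coprime systems with positive integer bases. There is no restriction on the number of terms, the primes involved, or the degrees of the coefficients. When the coefficients are constant, the four exponentials conjecture removes the need for coprimality (Corollary 15).

For an arbitrary number of unknowns, put
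$$\rho=s(s-1),\qquad c=2\rho+3 .$$

**Theorem 3.** *Let $(\mathbf A,\mathbf x)$ have spectral dimension $d$, and let $V$ be a subspace of dimension $t\le2\log_cd$. Then $\{\mathbf n\in\mathbb Z^s:\mathbf A^{\mathbf n}\mathbf x\in V\}$ is finite and can be computed.*

For $s=1$ we have $c=3$, which is the bound of [5], except that we do not count multiplicities of eigenvalues. The new content is the case $s\ge2$. For fixed $(\mathbf A,\mathbf x)$ the algorithm runs in polynomial time (Theorem 18).

**Theorem 4.** *Let $Z$ be an algebraic variety of dimension $k$, and let $(\mathbf A,\mathbf x)$ have modulus rank at least $k+\max\{1,\rho\}$. Then $\{\mathbf n\in\mathbb Z^s:\mathbf A^{\mathbf n}\mathbf x\in Z\}$ is finite and can be computed.*

All three algorithms are uniform in their input. In Theorems 3 and 4 the numerical hypotheses are promises about that input. We do not make Theorem 1 effective in general, since that would include the Skolem Problem for simple sequences. Section 4 examines how far our hypotheses could be relaxed.

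The difficulty with several unknowns is that two terms can have nearly equal moduli at $\mathbf n$ by accident. For $s=1$ this happens for large $\mathbf n$ only if the bases have equal moduli, and [5], building on [3], exploits that exact equality through complex conjugation. We bound the number of independent accidents by $\rho$, using a theorem of Waldschmidt and Masser on matrices of logarithms. Hilgart and Ziegler [14] use a rank condition on such a matrix to solve twisted Thue equations, but there it is a hypothesis or is drawn from Schanuel's conjecture. The use of Gaussian elimination at each place goes back to Vojta [25].

## 2 Preliminaries

### Reducing orbits

The joint eigenvalues of $\mathbf A$ on $W$ define characters $\chi_1,\dots,\chi_e$, and the eigenvalues of $\mathbf A^{\mathbf n}|_W$ are the numbers $\chi_i(\mathbf n)$. Write $\boldsymbol\chi(\mathbf n)=(\chi_1(\mathbf n),\dots,\chi_e(\mathbf n))$.

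**Lemma 5.** *One can compute a linear map $\pi:W\to\overline{\mathbb Q}^{\,e}$ such that $\pi(\mathbf A^{\mathbf n}\mathbf x)=\boldsymbol\chi(\mathbf n)$ for all $\mathbf n$.*

*Proof.* For each $i$, the dual action has a common eigenvector $\pi_i$, so that $\pi_i(\mathbf A^{\mathbf n}\mathbf y)=\chi_i(\mathbf n)\pi_i(\mathbf y)$ for $\mathbf y\in W$. The orbit of $\mathbf x$ spans $W$, so $\pi_i(\mathbf x)\ne0$. Scale $\pi_i$ so that $\pi_i(\mathbf x)=1$. ∎

Linear maps do not increase dimension. It therefore suffices to bound the $\mathbf n$ for which $\boldsymbol\chi(\mathbf n)$ lies in a given subspace or variety, and then to test the finitely many candidates.

### Algebraic number theory

Let $K\subseteq\mathbb C$ be a Galois number field containing the data at hand. Absolute values $|\cdot|_v$ are normalised to extend the standard ones on $\mathbb Q$, and $|\cdot|$ is the usual modulus. For a place $v$ of $K$, define the place $\bar v$ by $|\alpha|_{\bar v}=|\bar\alpha|_v$.

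Let $h$ be the absolute logarithmic height. We use its standard behaviour under sums, products and taking roots of polynomials [27, Chapter 3]. We also use Liouville's inequality: for $\alpha\ne0$,
$$\bigl|\log|\alpha|_v\bigr|\le[\mathbb Q(\alpha):\mathbb Q]\,h(\alpha).$$
If $S$ contains the Archimedean places and $\alpha$ is an $S$-unit, then $h(\alpha)\le\sum_{v\in S}\bigl|\log|\alpha|_v\bigr|$. The lattice of multiplicative relations among given algebraic numbers is computable [21].

In each statement below, the characters, the field and any ideal are *fixed data*. The quantities $\mathbf n$, $\tau$, $H$, $L$ and $\boldsymbol\xi$ vary, with $\tau,H\ge1$. We write $a\ll b$ if $a\le Cb$ for a constant $C$ computable from the fixed data. We use the maximum norm on $\mathbb Z^s$ and put
$$\lambda=\log(3+|\mathbf n|).$$

Given a finite set $\Phi$ of non-zero integer linear forms and a constant $C$, call $\mathbf n$ *$\tau$-flat* if $|\varphi(\mathbf n)|\le C\tau$ for some $\varphi\in\Phi$. Whenever we conclude that $\mathbf n$ is $\tau$-flat, we assert that suitable $\Phi$ and $C$ can be computed from the fixed data. Enlarging $\Phi$ and $C$ preserves flatness, so finitely many such conclusions can be combined.

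**Lemma 6.** *Let $\psi$ be a character of infinite order. If $h(\psi(\mathbf n))\le\tau$, then $\mathbf n$ is $\tau$-flat.*

*Proof.* Compute multiplicatively independent numbers $\gamma_l$ and integer linear forms $\varphi_l$ such that $\psi(\mathbf n)$ is a root of unity times $\prod_l\gamma_l^{\varphi_l(\mathbf n)}$. Some $\varphi_l$ is non-zero. By the $S$-unit theorem, the vectors $(\log|\gamma_l|_v)_v$ are linearly independent over $\mathbb R$. Find a non-zero maximal minor by numerical approximation and invert it. This gives
$$|\varphi_l(\mathbf n)|\ll\max_v\bigl|\log|\psi(\mathbf n)|_v\bigr|\ll\tau. \qquad ∎$$

### Logarithms of algebraic numbers

We use Baker's method in the following standard form, which follows from the bounds of Matveev [22] and Yu [28].

**Theorem 7.** *Fix a character $\psi$, an integer $D$ and an absolute value $|\cdot|_v$ on $\overline{\mathbb Q}$. There is a computable $C$ such that*
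$$\log|\alpha\psi(\mathbf n)-1|_v\ge-C\,(1+h(\alpha))\,\lambda$$
*for all $\mathbf n$ and all $\alpha\neq0$ of degree at most $D$ with $\alpha\psi(\mathbf n)\ne1$.*

Let $\mathcal L$ be the $\mathbb Q$-vector space of logarithms of non-zero algebraic numbers. The next result [20, 26] extends the six exponentials theorem. We quote it in the form given in [11].

**Theorem 8 (Waldschmidt–Masser).** *Let $M$ be an $m\times s$ matrix over $\mathcal L$ of rank less than $ms/(m+s)$. Then there are $P\in\mathrm{GL}_m(\mathbb Q)$ and $Q\in\mathrm{GL}_s(\mathbb Q)$ with*
$$PMQ=\begin{pmatrix}M_1&0\\M_2&M_3\end{pmatrix},$$
*where the zero block has size $m'\times s'$ and $m'/m+s'/s>1$.*

The *four exponentials conjecture* asserts that a $2\times2$ matrix over $\mathcal L$ is non-singular if its rows are $\mathbb Q$-linearly independent and so are its columns.

The bound $s(s-1)$ in the next lemma is familiar in transcendence theory [27, Chapter 11]. What we need is a version with a certificate that an algorithm can find, because no algorithm is known for testing whether a determinant of logarithms vanishes.

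**Lemma 9.** *Let $\psi_1,\dots,\psi_m$ be multiplicatively independent positive characters of $\mathbb Z^s$, with $m>\rho$. If $|\log\psi_j(\mathbf n)|\le\tau$ for all $j$, then $\mathbf n$ is $\tau$-flat. Under the four exponentials conjecture, this also holds for $m=s=2$.*

*Proof.* Let $M$ be the real $m\times s$ matrix with $M\mathbf n=(\log\psi_j(\mathbf n))_j$. Its entries lie in $\mathcal L$ and its rows are $\mathbb Q$-linearly independent. We claim that every such matrix with $m>s(s-1)$ satisfies
$$PMQ=(B\ \ 0)\tag{2.1}$$
for some $r\ge1$, $P\in\mathbb Q^{r\times m}$, $Q\in\mathrm{GL}_s(\mathbb Q)$ and some invertible $r\times r$ matrix $B$. The zero block may be empty.

We argue by induction on $s$. If $M$ has rank $s$, as it does for $s=1$, let $P$ select $s$ independent rows. Otherwise its rank is at most $s-1$. This is less than $ms/(m+s)$ because $m>s(s-1)$, so Theorem 8 applies.

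The inequality in that theorem forces $m',s'\ge1$. The rows of the transformed matrix are $\mathbb Q$-linearly independent, so $s_1=s-s'$ is positive and the $m'\times s_1$ matrix $M_1$ has $\mathbb Q$-linearly independent rows. Moreover,
$$m'>\frac{m\,s_1}{s}>(s-1)s_1\ge s_1(s_1-1).$$
The induction hypothesis for $M_1$ now gives (2.1).

For $m=s=2$, the conjecture says that either $M$ is invertible or its columns are $\mathbb Q$-linearly dependent. In the second case (2.1) holds with $r=1$.

To find $P$ and $Q$, enumerate all candidates. The vanishing of an entry of $PMQ$ is a multiplicative relation, which can be tested exactly. The condition $\det B\ne0$ can be confirmed by numerical approximation whenever it holds. Running these tests in parallel, we eventually find a valid pair.

Finally, $(B\ \ 0)\,Q^{-1}\mathbf n=PM\mathbf n$. Hence the first coordinate of $Q^{-1}\mathbf n$, a non-zero rational linear form in $\mathbf n$, has modulus $\ll\tau$. ∎

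## 3 Decidability

Each proof has two stages. We first combine the equations to show that every solution is flat. We then use flatness to remove one unknown.

### 3.1 Dominant terms

Let $(\chi_i)_{i\in E}$ be a finite family of characters with bases in $K$. Fix a finite set $S$ of places that contains the Archimedean ones, is stable under $v\mapsto\bar v$, and makes all the bases $S$-units. Given $\mathbf n$ and $\tau$, the set of *dominant* indices at $v$ is
$$D_v=\Bigl\{i\in E:\ \log|\chi_i(\mathbf n)|_v\ge\max_{j\in E}\log|\chi_j(\mathbf n)|_v-\tau\Bigr\}.$$

The next theorem replaces the bound on dominant terms in [5]. Its last step is the conjugation argument used there.

**Theorem 10.** *Suppose that $|E|\ge2$ and that $\chi_i/\chi_j$ has infinite order whenever $i\ne j$. Then either $\mathbf n$ is $\tau$-flat, or $|E\setminus D_v|\ge|E|/c$ for some $v\in S$.*

*Proof.* Assume that $|E\setminus D_v|<|E|/c$ for all $v\in S$. We show that $\mathbf n$ is $\tau$-flat.

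Put $\nu_i=\chi_i\bar\chi_i$, a positive character. For $T\subseteq E$, let $\operatorname{rk}T$ be the rank of the group generated by the quotients $\nu_i/\nu_j$ with $i,j\in T$. Since $|\nu_i(\mathbf n)|_v=|\chi_i(\mathbf n)|_v\,|\chi_i(\mathbf n)|_{\bar v}$, we have
$$\bigl|\log|(\nu_i/\nu_j)(\mathbf n)|_v\bigr|\le2\tau\qquad\text{for }i,j\in D_v\cap D_{\bar v}.\tag{3.1}$$

Let $T_0$ be the dominant set for the usual modulus, a place for which $\bar v=v$. If $\operatorname{rk}T_0>\rho$, then (3.1) and Lemma 9 show that $\mathbf n$ is $\tau$-flat. So suppose that $\operatorname{rk}T_0\le\rho$.

Start with $T=T_0$. As long as some $v\in S$ satisfies $\operatorname{rk}(T\cap D_v\cap D_{\bar v})<\operatorname{rk}T$, replace $T$ by this intersection. The process stops after at most $\rho$ steps. The final set $T$ is an intersection of at most $2\rho+1$ dominant sets, so
$$|T|>|E|-(2\rho+1)\frac{|E|}{c}=\frac{2|E|}{c}.\tag{3.2}$$
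If $|E|\ge c$, this gives $|T|>2$. If $|E|<c$, then every $D_v$ equals $E$, and $T=E$. In both cases $|T|\ge2$.

Let $i,j\in T$ and $v\in S$. Because the process has stopped, some positive power of $\nu_i/\nu_j$ is a product of quotients $\nu_a/\nu_b$ with $a,b\in T\cap D_v\cap D_{\bar v}$. There are finitely many possibilities for the sets involved, so the exponents can be taken $\ll1$. By (3.1), $\bigl|\log|(\nu_i/\nu_j)(\mathbf n)|_v\bigr|\ll\tau$. This holds for every $v\in S$, so $h((\nu_i/\nu_j)(\mathbf n))\ll\tau$.

A non-trivial positive character has infinite order. Hence Lemma 6 finishes the proof unless the characters $\nu_i$ with $i\in T$ are all equal.

Suppose that they are, and let $v\in S$. By (3.2) there is some $a\in T\cap D_v\cap D_{\bar v}$. For each $b\in T$, the two numbers
$$\log|(\chi_b/\chi_a)(\mathbf n)|_v\qquad\text{and}\qquad\log|(\chi_b/\chi_a)(\mathbf n)|_{\bar v}$$
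are at most $\tau$, and their sum is zero because $\nu_a=\nu_b$. Both therefore lie in $[-\tau,\tau]$.

Now fix distinct $i,j\in T$. We have shown that $\bigl|\log|(\chi_i/\chi_j)(\mathbf n)|_v\bigr|\le2\tau$ for every $v\in S$. Thus $h((\chi_i/\chi_j)(\mathbf n))\ll\tau$, and Lemma 6 applies. ∎

### 3.2 Subspace targets

Say that a subspace $L\subseteq K^e$ has *type $(t,H)$* if it is spanned by $t$ vectors whose entries have height at most $H$. We fix $t\ge1$.

**Proposition 11.** *Let $\chi_1,\dots,\chi_d$ be characters with bases in $K$ whose pairwise quotients have infinite order, where $d\ge c^{t/2}$. If $\boldsymbol\chi(\mathbf n)$ lies in a subspace $L\subseteq K^d$ of type $(t,H)$, then $\mathbf n$ is $H\lambda$-flat.*

*Proof.* Let $z_1,\dots,z_d$ be the coordinate functions on $L$. They are non-zero, since $\boldsymbol\chi(\mathbf n)\in L$. For $E\subseteq\{1,\dots,d\}$, let $r(E)$ be the dimension of the span of $\{z_i:i\in E\}$.

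If some $z_j$ lies in the span of other coordinate functions, Cramer's rule expresses it in terms of them with coefficients in $K$ of height $\ll H$. We use only such expressions. Their non-zero coefficients $a$ satisfy $\bigl|\log|a|_v\bigr|\le C_1H$ for all $v$, with $C_1$ computable.

Put $C_2=C_1+\log d$ and $\tau=C_0H\lambda$, where the constant $C_0>C_2$ is chosen below. Suppose that $\mathbf n$ is not $\tau$-flat. Here flatness is taken to cover Theorem 10 for every subset of the characters, and Lemma 6 for every quotient of two of them. We prove by induction on $|E|$ that
$$|E|<c^{\,r(E)/2}\qquad\text{for every non-empty }E.\tag{3.3}$$
For $E=\{1,\dots,d\}$ this gives $d<c^{t/2}$, a contradiction.

The case $|E|=1$ is clear, so let $|E|\ge2$. By Theorem 10 there is a place $v$ for which $F=E\setminus D_v$ has at least $|E|/c$ elements. Choose $i\in E$ with $|\chi_i(\mathbf n)|_v$ maximal. For coefficients $a_l$ as above,
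$$\Bigl|\sum_{l\in F}a_l\chi_l(\mathbf n)\Bigr|_v\le \exp(C_2H-\tau)\,|\chi_i(\mathbf n)|_v<|\chi_i(\mathbf n)|_v.\tag{3.4}$$
Thus $z_i$ is not in the span of $\{z_l:l\in F\}$, and $1\le r(F)\le r(E)-1$.

**Case (1): $r(F)\le r(E)-2$.** The induction hypothesis gives $|E|\le c|F|<c^{1+r(F)/2}\le c^{r(E)/2}$.

**Case (2): $r(F)=r(E)-1$.** For each $j\in E\setminus\{i\}$ we can write $z_j=az_i+\sum_{l\in F}a_lz_l$. If $a\ne0$, then (3.4) gives
$$\bigl|a^{-1}(\chi_j/\chi_i)(\mathbf n)-1\bigr|_v\le\exp\bigl((C_1+C_2)H-C_0H\lambda\bigr).$$
Since $h(a)\ll H$, we can choose $C_0$, in terms of the fixed data alone, so that Theorem 7 forces $(\chi_j/\chi_i)(\mathbf n)=a$. Then $\mathbf n$ is $H$-flat by Lemma 6, which we have excluded.

So $a=0$ for every $j$, and $r(E\setminus\{i\})=r(E)-1$. The induction hypothesis gives
$$|E|<c^{(r(E)-1)/2}+1\le c^{r(E)/2},$$
where the last inequality uses $r(E)\ge2$ and $c\ge3$. This proves (3.3). ∎

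Flatness determines one coordinate of $\mathbf n$ up to a small error. We absorb that error into the height of the subspace.

**Proposition 12.** *Let $\chi_1,\dots,\chi_e$ be characters with bases in $K$. Suppose that for every $\mathbf n\ne\mathbf 0$ the numbers $\chi_i(\mathbf n)$ fall into at least $c^{t/2}$ classes modulo roots of unity. If $\boldsymbol\chi(\mathbf n)$ lies in a subspace $L$ of type $(t,H)$, then*
$$|\mathbf n|\ll H\log^s(3+H).$$

*Proof.* We first show that $|\mathbf n|\ll H\lambda^s$, by induction on $s$. There is nothing to prove for $s=0$.

Let $s\ge1$. Select at least $c^{t/2}$ of the characters whose pairwise quotients have infinite order, and project $L$ onto the corresponding coordinates. By Proposition 11, $|\varphi(\mathbf n)|\ll H\lambda$ for some $\varphi$ in a computable finite set. We may take $\varphi$ primitive.

Fix a basis of $\ker\varphi\cong\mathbb Z^{s-1}$ and a vector $\mathbf b$ with $\varphi(\mathbf b)=1$. Write $\mathbf n=j\mathbf b+\mathbf n'$, where $j=\varphi(\mathbf n)$ and $\mathbf n'\in\ker\varphi$. Then $|\mathbf n'|\ll|\mathbf n|$, and
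$$\boldsymbol\chi(\mathbf n')\in\operatorname{diag}\bigl(\boldsymbol\chi(-j\mathbf b)\bigr)L .$$
The subspace on the right has type $(t,H')$ with $H'\ll H+|j|\ll H\lambda$.

The restrictions of the $\chi_i$ to $\ker\varphi$ satisfy the hypothesis, because $c$ does not increase when $s$ decreases. By induction, $|\mathbf n'|\ll H'\lambda^{s-1}\ll H\lambda^s$, and so $|\mathbf n|\ll H\lambda^s$.

Since $\lambda^s\ll1+|\mathbf n|^{1/2}$, it follows that $|\mathbf n|\ll H^2$. Hence $\lambda\ll\log(3+H)$, and the stated bound follows. ∎

*Proof of Theorem 3.* If $t=0$ there are no solutions. Otherwise apply Proposition 12 to $L=\pi(V\cap W)$, with $\pi$ as in Lemma 5, and test every $\mathbf n$ below the resulting bound. ∎

**Example 13.** Let $F$ be a number field of degree $d$ whose only subfields are $\mathbb Q$ and $F$. Let $\Gamma$ be generated by $s$ multiplicatively independent units, acting on $F$ by multiplication. Every non-zero power of an element $u\in\Gamma\setminus\{1\}$ generates $F$, so the conjugates of $u$ are distinct modulo roots of unity. The orbit of any $\mu\ne0$ therefore has spectral dimension $d$. Theorem 3 finds all elements of $\mu\Gamma$ in any $\mathbb Q$-subspace of $F$ of dimension at most $2\log_cd$.

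### 3.3 Algebraic targets

We now replace linear combinations of the equations by arbitrary elements of the ideal they generate. For $\mathbf a\in\mathbb Z^N$, write $Y^{\mathbf a}=\prod_iY_i^{a_i}$, and define $\chi^{\mathbf a}$ and $\mathbf y^{\mathbf a}$ in the same way. Vectors are multiplied coordinatewise.

The first stage of the following proof is a quantitative form of the dimension bound for tropical varieties [9]. The second stage gains one more dimension from Baker's method.

**Proposition 14.** *Let $\chi_1,\dots,\chi_N$ be characters with bases in $K$ such that $|\chi_1|,\dots,|\chi_N|$ are multiplicatively independent. Let $I$ be an ideal of $K[X_1,\dots,X_s,Y_1^{\pm1},\dots,Y_N^{\pm1}]$. Suppose that, over the field $K(X)$, it defines a subvariety of the $N$-dimensional torus of dimension at most $k$, where $0\le k<N$ and $N-k\ge\rho$.*

*Then one can compute a non-zero $q\in K[X]$ with the following property. Let the entries of $\boldsymbol\xi\in(K^*)^N$ have height at most $H$, and put $\mathbf y=\boldsymbol\xi\,\boldsymbol\chi(\mathbf n)$. If $(\mathbf n,\mathbf y)$ is a zero of $I$ and $q(\mathbf n)\ne0$, then $\mathbf n$ is $H\lambda^2$-flat.*

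*If $I$ is generated by elements that do not involve $X$, one can take $q=1$. Under the four exponentials conjecture, the statement also holds for $s=2$ and $N-k=1$.*

*Proof.* Any $k+1$ elements of $K(X)[Y^{\pm1}]/(I)$ are algebraically dependent over $K(X)$. So, given $\mathbf a_0,\dots,\mathbf a_k\in\mathbb Z^N$, elimination and clearing of denominators yield a non-zero $P\in K[X][T_0,\dots,T_k]$ with
$$P(X,Y^{\mathbf a_0},\dots,Y^{\mathbf a_k})\in I.\tag{3.5}$$
If the generators of $I$ do not involve $X$, we can choose $P$ not to involve $X$.

We construct linearly independent vectors $\mathbf b_1,\dots,\mathbf b_{N-k+1}\in\mathbb Z^N$. Each is drawn from a computable finite set determined by its predecessors. Hence only finitely many polynomials $P$ occur, and they can be listed in advance. Let $q$ be the product of all their non-zero coefficients in $K[X]$. When $q(\mathbf n)\ne0$, each such coefficient takes at $\mathbf n$ a non-zero value of height $\ll\lambda$.

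We repeatedly use the following observation. If $r\geq1$ non-zero complex numbers sum to zero, then $r\ge2$ and the two largest moduli differ by a factor of at most $r$.

*The first $N-k$ vectors.* Suppose that $\mathbf b_1,\dots,\mathbf b_j$ have been chosen, with $0\le j<N-k$. Choose $\mathbf a_0,\dots,\mathbf a_k$ linearly independent modulo their span, and evaluate (3.5) at $(\mathbf n,\mathbf y)$. This gives a vanishing sum of non-zero terms
$$q_\mu(\mathbf n)\,\mathbf y^{\mu_0\mathbf a_0+\dots+\mu_k\mathbf a_k},\qquad\bigl|\log|q_\mu(\mathbf n)|\bigr|\ll\lambda .$$
Let $\mathbf b_{j+1}$ be the difference of the exponents of the two largest terms. It lies outside the span of $\mathbf b_1,\dots,\mathbf b_j$, and $\bigl|\log|\mathbf y^{\mathbf b_{j+1}}|\bigr|\ll\lambda$.

*The last vector.* Take $\mathbf a_0=\mathbf b_1$, and choose $\mathbf a_1,\dots,\mathbf a_k$ linearly independent modulo the span of $\mathbf b_1,\dots,\mathbf b_{N-k}$. Write
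$$P=\sum_\mu P_\mu(X,T_0)\,T_1^{\mu_1}\cdots T_k^{\mu_k}$$
with every $P_\mu$ non-zero. Put $z=\mathbf y^{\mathbf b_1}$, so that $\bigl|\log|z|\bigr|\ll\lambda$. Each $P_\mu(\mathbf n,T_0)$ is a non-zero polynomial whose coefficients have height $\ll\lambda$. Its roots $\theta$ therefore have degree $\ll1$ and height $\ll\lambda$.

If $z$ is one of these roots, then $h(\chi^{\mathbf b_1}(\mathbf n))\ll H+\lambda$, and Lemma 6 finishes the proof.

Otherwise, for each non-zero root $\theta$, apply Theorem 7 with $\psi=\chi^{\mathbf b_1}$ and $\alpha=\boldsymbol\xi^{\mathbf b_1}/\theta$. Together with the trivial upper bound, this gives $\bigl|\log|z-\theta|\bigr|\ll H\lambda^2$. The same estimate holds for $\theta=0$. Hence every $P_\mu(\mathbf n,z)$ is non-zero and satisfies $\bigl|\log|P_\mu(\mathbf n,z)|\bigr|\ll H\lambda^2$.

Now compare the two largest terms of
$$\sum_\mu P_\mu(\mathbf n,z)\,\mathbf y^{\mu_1\mathbf a_1+\dots+\mu_k\mathbf a_k}=0 .$$
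We obtain a vector $\mathbf b_{N-k+1}$ outside the span of the previous ones, with $\bigl|\log|\mathbf y^{\mathbf b_{N-k+1}}|\bigr|\ll H\lambda^2$.

*Conclusion.* Since $\bigl|\log|\boldsymbol\xi^{\mathbf b_j}|\bigr|\ll H$, we have $\bigl|\log|\chi^{\mathbf b_j}(\mathbf n)|\bigr|\ll H\lambda^2$ for all $j$. The positive characters $|\chi^{\mathbf b_j}|$ are multiplicatively independent, and there are $N-k+1>\rho$ of them. Lemma 9 applies. If $s=2$ and $N-k=1$, we use the conditional part of that lemma. ∎

*Proof of Theorem 4.* Let $U$ be the Zariski closure of $\pi(Z\cap W)$, intersected with the torus. Then $\dim U\le k$. We show by induction on $s$ that
$$\boldsymbol\xi\,\boldsymbol\chi(\mathbf n)\in U\quad\Longrightarrow\quad|\mathbf n|\ll H\lambda^{2s},$$
whenever the entries of $\boldsymbol\xi\in(K^*)^e$ have height at most $H$. The case $s=0$ is trivial.

Let $s\ge1$. By hypothesis we can select $k+\max\{1,\rho\}$ of the characters whose moduli are multiplicatively independent. Project $U$ onto these coordinates and apply Proposition 14, with $q=1$, to the closure of the image. This gives $|\varphi(\mathbf n)|\ll H\lambda^2$ for some primitive $\varphi$ in a computable finite set.

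Write $\mathbf n=j\mathbf b+\mathbf n'$ as in the proof of Proposition 12. Then $\boldsymbol\xi'\boldsymbol\chi(\mathbf n')\in U$, where $\boldsymbol\xi'=\boldsymbol\xi\,\boldsymbol\chi(j\mathbf b)$ has entries of height $\ll H\lambda^2$. The hypothesis on the modulus rank passes to $\ker\varphi$, so $|\mathbf n'|\ll H\lambda^2\cdot\lambda^{2(s-1)}$. This completes the induction.

Taking $\boldsymbol\xi=(1,\dots,1)$ gives $|\mathbf n|\ll\lambda^{2s}$, which bounds $|\mathbf n|$. ∎

### 3.4 Two unknowns

A non-zero exponential polynomial in one unknown with positive bases has a single dominant term as the unknown tends to $+\infty$, and likewise at $-\infty$. Its integer zeros therefore form a computable finite set. We use this fact twice below.

*Proof of Theorem 2.* Let $G$ be the group generated by the characters in $f_1,\dots,f_r$, and let $N$ be its rank. Adjoining independent positive characters does not affect coprimality, so we may assume $N\ge2$. Let $P_1,\dots,P_r\in K[X_1,X_2,Y^{\pm1}]$ be the corresponding polynomials, and let $\mathbf n$ be a solution.

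**Step 1: solutions off a curve.** The $P_i$ remain coprime in the localisation $K(X)[Y^{\pm1}]$. There they define a variety of dimension at most $N-2$. Since $\rho=2$, Proposition 14 applies with $k=N-2$ and $\boldsymbol\xi=(1,\dots,1)$. It yields a non-zero $q\in K[X_1,X_2]$ such that either $\mathbf n$ is $\lambda^2$-flat or $q(\mathbf n)=0$.

**Step 2: solutions on the curve.** Suppose that $q(\mathbf n)=0$, so that $\delta=\deg q\ge1$. We show that $\mathbf n$ is $\lambda$-flat. This is automatic for any computable finite set of points.

Write $f_i=\sum_\chi q_{i\chi}\chi$. The polynomials $q_{i\chi}$ have no common factor, so their common zeros form a computable finite set. For $\mathbf n$ outside this set, some $f_i$ has a non-zero term at $\mathbf n$. Comparing its two largest terms gives
$$|\log\psi(\mathbf n)|\ll\lambda$$
for a non-trivial character $\psi(\mathbf n)=\alpha^{n_1}\beta^{n_2}$ from a computable finite subset of $G$.

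If $\alpha$ and $\beta$ are multiplicatively dependent, then $\log\psi$ is a non-zero real multiple of an integer linear form, and $\mathbf n$ is $\lambda$-flat.

Otherwise $\log\alpha/\log\beta$ is transcendental by the Gelfond–Schneider theorem. The top homogeneous part $q_\delta$ of $q$ is a product of $\delta$ linear forms with algebraic coefficients. For $\mathbf n\neq\mathbf 0$, the equation $q(\mathbf n)=0$ gives $|q_\delta(\mathbf n)|\ll|\mathbf n|^{\delta-1}$. Hence one of these forms, say $\ell$, satisfies $|\ell(\mathbf n)|\ll|\mathbf n|^{1-1/\delta}$.

The forms $\ell$ and $\log\psi$ are not proportional. Their determinant is thus non-zero, and numerical approximation gives a lower bound for its modulus. It follows that $|\mathbf n|\ll|\mathbf n|^{1-1/\delta}+\lambda$, so $|\mathbf n|\ll1$.

**Step 3: flat solutions.** Every solution now satisfies $|\varphi(\mathbf n)|\ll\lambda^2$ for one of finitely many computable primitive forms $\varphi$. Fix $\varphi$ and make a unimodular change of the unknowns, so that $|n_1|\ll\lambda^2$. This preserves coprimality.

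Let $G_0=\{\chi\in G:\chi(0,1)=1\}$. The quotient $G/G_0$ embeds in $\mathbb R_{>0}$ and is therefore torsion-free. So we can compute a basis $\chi_1,\dots,\chi_N$ of $G$ whose first $u$ members form a basis of $G_0$. With respect to this basis, write
$$P_i=\sum_\mu P_{i\mu}\,Y_{u+1}^{\mu_{u+1}}\cdots Y_N^{\mu_N},\qquad P_{i\mu}\in R_0=K[X_1,X_2,Y_1^{\pm1},\dots,Y_u^{\pm1}].$$
Accordingly,
$$f_i(\mathbf n)=\sum_\mu g_{i\mu}(\mathbf n)\,\gamma_\mu^{n_1}\beta_\mu^{n_2},\tag{3.6}$$
where $g_{i\mu}$ is the exponential polynomial defined by $P_{i\mu}$. The numbers $\gamma_\mu$ and $\beta_\mu$ are positive, and the $\beta_\mu$ are pairwise distinct. The characters in $g_{i\mu}$ depend only on $n_1$, so $h(g_{i\mu}(\mathbf n))\ll\lambda+|n_1|\ll\lambda^2$.

*Case (1): some $g_{i\mu}(\mathbf n)$ is non-zero.* Compare the two largest terms of (3.6) for this $i$. By Liouville's inequality,
$$|n_2|\,|\log(\beta_\mu/\beta_{\mu'})|\ll\lambda^2$$
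for some $\mu\ne\mu'$. Hence $|\mathbf n|\ll\lambda^2$, and $|\mathbf n|\ll1$.

*Case (2): all $g_{i\mu}(\mathbf n)$ vanish.* The $P_{i\mu}$ have no common factor in $R_0$, since such a factor would divide every $P_i$. Regard them as polynomials in $X_2$. By Gauss's lemma and the Euclidean algorithm, we can compute a non-zero element
$$Q\in K[X_1,Y_1^{\pm1},\dots,Y_u^{\pm1}]$$
of the ideal they generate.

Distinct elements of $G_0$ take distinct values at $(1,0)$. So $Q$ defines a non-zero exponential polynomial in $n_1$ alone, with positive bases, and it vanishes at our solution. This confines $n_1$ to a computable finite set.

For each such value of $n_1$, the $f_i$ become exponential polynomials in $n_2$ with positive bases. If they are all identically zero, we obtain a line of solutions. If not, we obtain a computable finite set.

The algorithm returns these lines and finite sets, together with the solutions found by testing all $\mathbf n$ within the bounds of Case (1). ∎

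**Corollary 15.** *Assume the four exponentials conjecture. Then one can compute the zero set of any system of exponential polynomials in two unknowns with constant coefficients and real bases. In other words, Theorem 1 is effective for such systems.*

*Proof.* Splitting $\mathbb Z^2$ into its four classes modulo 2, we may assume that the bases are positive. We may also assume that $N\ge1$ and that some $P_i$ is non-zero. The conditional part of Proposition 14, with $k=N-1$ and $q=1$, shows that every solution is $\lambda^2$-flat. Now run Step 3 above. Coprimality was used there only to find $Q$. Here the $P_{i\mu}$ do not involve $X_2$, so any non-zero one of them serves as $Q$. ∎

The conjecture is needed only to make the search in Lemma 9 terminate. Whenever the algorithm halts, its answer is unconditionally correct.

## 4 Hardness

We first consider the three hypotheses of Theorem 2. The definition of coprimality makes sense for complex bases too, provided that the characters generate a torsion-free group.

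**Proposition 16.** *Suppose that one could decide whether $\mathcal Z(f_1,\dots,f_r)$ is empty, and list it when it is finite, in the setting of Theorem 2 with one hypothesis relaxed.*

1. *If coprimality is dropped, then Hilbert's tenth problem in two unknowns is decidable.*
2. *If three unknowns are allowed, the same conclusion holds.*
3. *If complex bases are allowed, then the Skolem Problem is decidable.*

*Proof.* For (1), take a single polynomial $q(n_1,n_2)$. For (2), take the coprime pair $q(n_1,n_2)$ and $n_3$, where $q\neq0$.

For (3), split a linear recurrence sequence along arithmetic progressions. This reduces the problem to a non-zero sequence $u$ whose characteristic roots generate a torsion-free group. By the Skolem–Mahler–Lech theorem, $u$ has finitely many zeros in $\mathbb Z$. They are given by the coprime pair $u(n_1)$ and $n_2$. ∎

For fixed $t$, Theorem 3 requires a spectral dimension that is polynomial in $s$, of degree $t$. We next show that a polynomial of bounded degree would have consequences for norm form equations. Their solution sets are finite by Schmidt's theorem [24], but no general effective method is known in three variables over totally real fields; see [6, 7].

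**Proposition 17.** *Let $s\ge3$ and $m\ge1$. Suppose that the conclusion of Theorem 3 holds for $s$ matrices with*
$$d=\binom{s+m}{m}\qquad\text{and}\qquad t=\binom{m+2}{2}.$$
*Let $F$ be a totally real field of degree $s+1$ whose Galois closure has group $S_{s+1}$. Then, for every $\mathbb Z$-module $M\subseteq\mathcal O_F$ of rank 3 and every integer $b\ne0$, one can compute all $y\in M$ with $N_{F/\mathbb Q}(y)=b$.*

*Proof.* Let $\varepsilon_1,\dots,\varepsilon_s$ be fundamental units of $F$. Every solution has the form $y=\mu\varepsilon_1^{n_1}\cdots\varepsilon_s^{n_s}$, with $\mu$ in a computable finite set.

Let $A_i$ be the action of $\varepsilon_i$ on $\operatorname{Sym}^m_{\mathbb Q}F$, and let $\mathbf x=\mu^{\otimes m}$. Put $V=\operatorname{Sym}^m(\mathbb QM)$, which has dimension $t$. Then $y\in\mathbb QM$ if and only if $\mathbf A^{\mathbf n}\mathbf x\in V$.

It remains to find the spectral dimension. Let $\mathbf n\ne\mathbf 0$ and $\eta=\prod_i\varepsilon_i^{n_i}$. All conjugates of $\mu$ are non-zero, so the eigenvalues of $\mathbf A^{\mathbf n}|_W$ are all the monomials of degree $m$ in the conjugates of $\eta$.

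The multiplicative relations among these conjugates, modulo roots of unity, span a proper $S_{s+1}$-stable subspace of $\mathbb Q^{s+1}$ containing $(1,\dots,1)$. The standard representation is irreducible, so this subspace is the line through $(1,\dots,1)$. Distinct monomials of degree $m$ are therefore distinct modulo roots of unity, and the spectral dimension is $d$.

We can thus compute the finitely many admissible $\mathbf n$ and test each resulting $y$. ∎

## 5 Complexity

The searches in Lemmas 6 and 9 depend only on the eigenvalues, and we give no bound on their running time. Once they are complete, the dependence on the target is mild.

**Theorem 18.** *Fix a number field $K$ and an orbit $(\mathbf A,\mathbf x)$ over $K$ of spectral dimension $d$. Given a basis over $K$ of a subspace $V$ with $\dim V\le2\log_cd$, one can compute $\{\mathbf n\in\mathbb Z^s:\mathbf A^{\mathbf n}\mathbf x\in V\}$ in polynomial time.*

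*Proof.* Enlarge $K$, once and for all, to a Galois field containing the eigenvalues. Let $\sigma$ be the bit-size of the input. The ambient dimension is fixed, so Cramer's rule gives a spanning set of $\pi(V\cap W)$ whose entries have height $O(\sigma)$.

By Proposition 12, every solution satisfies $|\mathbf n|=O(\sigma\log^s(3+\sigma))$. Since $s$ is fixed, there are polynomially many candidates. For each of them, $\mathbf A^{\mathbf n}\mathbf x$ has bit-size $O(1+|\mathbf n|)$, and membership in $V$ is decided by Gaussian elimination. ∎
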